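\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The number of Dynkin systems on a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynkin systems, intersecting families, graph containers, cluster expansion}

\begin{abstract}
A Dynkin system, or $\lambda$-system, is a non-empty family of subsets of a set that is closed under complements and disjoint unions. We determine the number of Dynkin systems on $n$ points up to a factor $1+o(1)$ and describe a typical one. We also show that this number agrees with the number of maximal intersecting families up to a doubly exponentially small relative error, and we find the rate. The proofs use graph containers and polymer models.
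\end{abstract}

\maketitle

\section{Introduction}

Let $[n]=\{1,\dots,n\}$. A \emph{Dynkin system} on $[n]$ is a family of subsets that contains $[n]$ and is closed under complements and unions of disjoint sets. Let $D(n)$ denote the number of Dynkin systems on $[n]$. These families are familiar from the $\pi$--$\lambda$ theorem of measure theory, and in the theory of orthomodular posets they are called concrete logics~\cite{PP}.

The analogous counting problems for the other basic set systems are classical. The $\sigma$-algebras are counted by the Bell numbers. The asymptotic number of topologies follows from work of Kleitman and Rothschild~\cite{KR}, and Alekseev~\cite{Al} found the asymptotics of the logarithm of the number of $\pi$-systems. The problem of determining $D(n)$ was posed by Rubey~\cite{Ru}, and its first few values have been computed~\cite{OEIS}.

The only general estimates we know of are the following. Put
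\[
k=\lfloor n/2\rfloor,\qquad M=\binom nk .
\]
A Dynkin system is generated by its minimal non-empty members, which form an antichain. Kleitman's theorem on antichains~\cite{Kl} therefore gives $\log_2D(n)\le(1+o(1))M$. In the other direction, any family of $k$-sets through a fixed point becomes a Dynkin system on adding the complements, $\emptyset$ and $[n]$. Hence $\log_2D(n)\ge(1/2-o(1))M$.

Our first result closes this gap and gives the asymptotics of $D(n)$ itself.

\begin{theorem}\label{thmCount}
As $k\to\infty$,
\[
D(2k)\sim 2^{\frac12\binom{2k}{k}}\exp\left[\binom{2k}{k-1}\left(\frac1{2^{k+1}}+\frac{k^2-k-4}{2^{2k+4}}\right)\right]
\]
and
\begin{multline*}
D(2k+1)\sim(2k+1)\,2^{\binom{2k}{k-1}}\exp\bigg[\binom{2k}{k}\left(\frac1{2^{k}}+\frac{k^2-2}{2^{2k+1}}\right)\\
+\binom{2k}{k-2}\left(\frac1{2^{k+2}}-\frac{3k^2+12k+13}{2^{2k+5}}\right)\bigg].
\end{multline*}
\end{theorem}

Call a Dynkin system \emph{flat} if $[n]$ cannot be partitioned into three of its non-empty members. The number of flat systems turns out to equal the number $h(n)$ of maximal intersecting families on $[n]$, the $n$th Ho\c sten--Morris number~\cite{BMMV,HM}. Our main structural result says that non-flat systems are extremely rare. Let
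\[
b_n=\binom{\lceil 2n/3\rceil}{\lceil n/2\rceil}=\Theta\left(\frac{\beta^n}{\sqrt n}\right),\qquad \beta=\frac{2^{4/3}}{\sqrt3}=2^{0.5408\ldots}.
\]

\begin{theorem}\label{thmFlat}
There is a constant $C$ such that, for all sufficiently large $n$,
\[
2^{-Cb_n}\le\frac{D(n)}{h(n)}-1\le 2^{-b_n/(20n^2)} .
\]
In particular, the proportion of Dynkin systems on $[n]$ that are not flat is $\exp(-\beta^{\,n+O(\log n)})$.
\end{theorem}

The agreement is already visible in the computed values~\cite{BMMV,OEIS}, which play no part in the proofs.
\[
\begin{array}{c|ccccc}
n&4&5&6&7&8\\\hline
D(n)&19&137&3708&1506404&230328505024\\
h(n)&12&81&2646&1422564&229809982112
\end{array}
\]

We can also locate the members of a typical system. When $n$ is odd, one point of the ground set is singled out. We write whp for `with probability tending to $1$'.

\begin{theorem}\label{thmTypical}
A uniformly random Dynkin system on $[n]$ has the following properties whp.
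\begin{itemize}
\item If $n=2k$, every member other than $\emptyset$ and $[n]$ has size $k-1$, $k$ or $k+1$, and all but $o(2^{n/2})$ members have size $k$.
\item If $n=2k+1$, there is a point $x$ such that every non-empty member avoiding $x$ has size $k$, $k+1$ or $k+2$, and all but $o(2^{n/2})$ of these have size $k+1$.
\end{itemize}
\end{theorem}

Here is the idea behind Theorem~\ref{thmFlat}. Nearly all the entropy of a flat system comes from free choices among sets of size $k$. A smaller member is a defect, which costs one bit for each $k$-set above it. A container argument shows that the defects together rarely cover many more than $2^{n/2}$ of the $k$-sets. A non-flat system has a member of size at most $n/3$, and this member lies below at least $b_n$ sets of size $k$. Since $\beta>\sqrt2$, the defects cannot account for so many lost choices. We encode a non-flat system by a flat one together with a list of small members, and show that the lost choices outweigh the cost of the list.

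Section~\ref{secTools} contains the container lemmas and the form of the cluster expansion that we need. Section~\ref{secPoly} applies the former to antichains and to flat systems. We prove Theorem~\ref{thmFlat} in Section~\ref{secStructure}, and Theorems~\ref{thmCount} and~\ref{thmTypical} in Section~\ref{secCompute}.

\subsection*{Related work}

Theorem~\ref{thmCount} is an analogue of Korshunov's formula~\cite{Ko} for the number of antichains. The container method of Section~\ref{secTools} is due to Sapozhenko~\cite{Sa87} (see also~\cite{Ga}); we prove the variant we need. Applying it one level of the Boolean lattice at a time follows Sapozhenko~\cite{Sa89} and Jenssen, Malekshahian and Park~\cite{JMP}. The use of containers together with polymer models and the cluster expansion is due to Jenssen and Perkins~\cite{JP}.

It is known that $\log_2h(n)\sim M/2$; see~\cite{BMMV}. The finer evaluation of $h(n)$ belongs to the line of work just described. For odd $n$ it is close to the problem of counting intersecting families of $k$-subsets of $[2k+1]$, discussed in~\cite{BGLW}. We make no claim of priority for this evaluation, and include a proof to keep Theorem~\ref{thmCount} self-contained. That proof splits a family at a point, as Hamm and Kahn do~\cite{HK}, and uses the spectral approach to stability of Friedgut~\cite{Fr} together with a theorem of Filmus~\cite{Fi}.

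\section{Graph containers and the cluster expansion}\label{secTools}

\subsection{Containers}

Let $d$ be large. Consider a bipartite graph with parts $X,Y$ and no $4$-cycle, in which vertices of $X$ have degree $d$ and vertices of $Y$ have degree at most $d+1$. We write $e(\cdot,\cdot)$ for the number of edges between two sets, and $d_B(y)$ for the number of neighbours of $y$ in $B$.

The \emph{closure} of $A\subseteq X$ is $[A]=\{x\in X:N(x)\subseteq N(A)\}$, and $A$ is \emph{$2$-linked} if $A\cup N(A)$ is connected. Let $\mathcal H(a,g)$ be the family of $A\subseteq X$ with $|[A]|=a$ and $|N(A)|=g$. For $v\in Y$, let $\mathcal H_v(a,g)$ consist of its $2$-linked members with $v\in N(A)$. Set
\[
t=g-a,\qquad \tau=t+g/d,\qquad \gamma=1/(4\log_2d).
\]
We use the standard fact that a graph of maximum degree $\Delta$ has at most $(e\Delta)^s$ connected sets of $s$ vertices containing a given vertex.

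\begin{lemma}\label{lemApprox}
Let $g\ge\max(a,d^4)$. Let $\mathcal H=\mathcal H_v(a,g)$, or let $\mathcal H=\mathcal H(a,g)$ with $g\ge|Y|/d$. There is a family of at most $2^{\tau d^{-1/3}}$ pairs $(S,F)$ such that each $A\in\mathcal H$ has a pair with
\begin{equation}\label{eqApprox}
[A]\subseteq S,\quad F\subseteq N(A),\quad |S|\le2g,\quad |N(A)\setminus F|\le6\tau,\quad e(S,Y\setminus F)\le8\tau\sqrt d .
\end{equation}
If $\tau\le6t$ and $|F|>g-\gamma t$, then the sets $A\in\mathcal H$ satisfying~\eqref{eqApprox} for a given pair $(S,F)$ have at most $2^{t/4}$ different closures.
\end{lemma}

\begin{proof}
Fix $A\in\mathcal H$ and put $B=[A]$ and $G=N(A)$. We have
\[
\sum_{y\in G}\bigl(d+1-d_B(y)\bigr)=(d+1)g-da=d\tau .
\]
So $e(G,X\setminus B)\le d\tau$, and $G_1=\{y\in G:d_B(y)<d/2\}$ has size at most $2\tau$. Also $g\le d\tau$. As there is no $4$-cycle, $|N(N(y)\cap B)|\ge d^2/3$ for every $y\in G\setminus G_1$.

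Put each vertex of $G$ in a set $T$ independently with probability $3d^{-2}\ln d$, and let $F_0=N(N(T)\cap B)\subseteq G$. A vertex of $G\setminus G_1$ lies outside $F_0$ with probability at most $1/d$. By Markov's inequality we may fix $T$ with
\[
|T|+e(T,X\setminus B)=O(\tau d^{-1}\log d),\qquad |G\setminus F_0|\le2\tau+4g/d\le6\tau .
\]

Starting from $F_0$, repeatedly select a vertex of $B$ with more than $\sqrt d$ neighbours outside the current set, and add its neighbourhood. This stops after at most $6\tau/\sqrt d$ steps, at a set $F_1\subseteq G$. Let $S_0\supseteq B$ consist of the vertices of $X$ with at most $\sqrt d$ neighbours outside $F_1$. Each of them has at least $d-\sqrt d$ neighbours in $G$, so $|S_0|\le2g$ and $|S_0\setminus B|\le2\tau$.

Starting from $S_0$, repeatedly select a vertex of $Y\setminus G$ with more than $\sqrt d$ neighbours in the current set, and delete these neighbours. No vertex of $B$ is deleted, so this stops after at most $2\tau/\sqrt d$ steps, at a set $S\supseteq B$. Let $F=F_1\cup\{y:d_S(y)>\sqrt d\}\subseteq G$. Then
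\[
e(S,Y\setminus F)\le\sqrt d\,|S\setminus B|+\sqrt d\,|G\setminus F|\le8\tau\sqrt d,
\]
and~\eqref{eqApprox} holds.

To count the pairs, take a maximal set $R\subseteq G$ of vertices at pairwise distance greater than $8$, with $v\in R$ in the first case. A vertex $y\in R$ has a neighbour $x\in B$. If $N(x)\subseteq G_1$, the ball of radius $4$ about $y$ contains $d$ vertices of $G_1$. Otherwise it contains $d^2/3$ vertices of $G$. These balls are disjoint, so $|R|\le2\tau/d+3g/d^2\le5\tau/d$.

If $A$ is $2$-linked, then $R\cup T$ contains $v$ and is connected by steps of length at most $18$. In the second case $|Y|\le d^2\tau$. Either way there are $2^{O(\tau d^{-1}\log^2d)}$ choices for $R\cup T$. The pair $(S,F)$ is determined by $T$, the edges from $T$ to $X\setminus B$, and the two sets of selected vertices. Each of these is a set of size $O(\tau/\sqrt d)$ chosen among the $\tau d^{O(1)}$ vertices or edges within distance $10$ of $R\cup T$. The number of pairs is therefore $2^{O(\tau d^{-1/2}\log d)}\le2^{\tau d^{-1/3}}$.

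For the last assertion, $G\setminus F$ is a subset of $N(S)\setminus F$ of size less than $\gamma t$, and $|N(S)\setminus F|\le48t\sqrt d$. So there are at most $(48e\sqrt d/\gamma)^{\gamma t}\le d^{\gamma t}=2^{t/4}$ choices for $G$, and $G$ determines $[A]$.
\end{proof}

\begin{lemma}\label{lemContainer}
Let $g\ge d^4$, and suppose that
\begin{equation}\label{eqExpand}
\left(1+\frac1{4d}\right)|S|\le|F|+\frac2d\,e(S,Y\setminus F)
\end{equation}
for all $F\subseteq Y$ and all $S\subseteq X$ with $|S|\le2g$. Then for all $a$ and $v$ there is a family $\cS$ of subsets of $X$ such that each $A\in\mathcal H_v(a,g)$ lies in a member of $\cS$, and
\[
\sum_{S\in\cS}2^{|S|}\le2^{g-gd^{-3/2}}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal H_v(a,g)$ has a member $A$. Applying~\eqref{eqExpand} to $([A],N(A))$ gives $t\ge g/(5d)$, so $\tau\le6t$.

Consider a pair $(S,F)$ from Lemma~\ref{lemApprox}. If $|F|\le g-\gamma t$, put $S$ in $\cS$. By~\eqref{eqApprox} and~\eqref{eqExpand}, its size is at most $g-\gamma t+O(t/\sqrt d)$. Otherwise put in $\cS$ the at most $2^{t/4}$ possible closures, each of size $g-t$. The resulting sum is at most
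\[
2^{6td^{-1/3}}\left(2^{g-\gamma t+O(t/\sqrt d)}+2^{g-3t/4}\right)\le2^{g-\gamma t/2}\le2^{g-gd^{-3/2}}.\qedhere
\]
\end{proof}

\subsection{The cluster expansion}

A polymer model consists of a finite set of polymers $P$, weights $w(P)\ge0$, and a symmetric reflexive relation $\nsim$ called incompatibility. Its partition function $\Xi$ is the sum of $\prod w(P)$ over all sets of pairwise compatible polymers.

A \emph{cluster} is a sequence $\Gamma=(P_1,\dots,P_r)$ for which the graph on $[r]$ joining distinct $i,j$ with $P_i\nsim P_j$ is connected. Its weight is
\[
w(\Gamma)=\frac1{r!}\sum_H(-1)^{|E(H)|}\prod_{i=1}^rw(P_i),
\]
where $H$ ranges over the connected spanning subgraphs of that graph. The coefficient of the product is $1$ for $r=1$ and $-1/2$ for $r=2$. We need the following case of a theorem of Koteck\'y and Preiss.

\begin{theorem}[\cite{KP}]\label{thmKP}
Let $\theta$ be a non-negative function on polymers such that $\sum_{P'\nsim P}w(P')e^{1+\theta(P')}\le1$ for every $P$. Then $\ln\Xi=\sum_\Gamma w(\Gamma)$. Moreover, for every $P$, the sum of $|w(\Gamma)|\exp(\sum_i\theta(P_i))$ over the clusters having an entry incompatible with $P$ is at most $1$.
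\end{theorem}

\section{Polymers in the Boolean lattice}\label{secPoly}

\subsection{Polymer weights}

Fix a ground set of large size $m$, and let $L_j$ be the family of its $j$-subsets. Two sets of equal size are \emph{adjacent} if their symmetric difference has size $2$. For a family $\cA$, let $\nabla_j\cA$ be the family of $j$-sets that contain a member of $\cA$.

A \emph{$j$-polymer} is a non-empty antichain $P$ of sets of size less than $j$ such that $\nabla_{j-1}P$ is connected under adjacency. Its weight is
\[
w(P)=2^{-|\nabla_jP|}.
\]
It is \emph{simple} if it consists of one $(j-1)$-set or two adjacent $(j-1)$-sets. It is \emph{admissible} if $j\le m/2$, or if $m$ is even, $j=m/2+1$ and $|\nabla_jP|\le\frac18\binom m{m/2}$.

Let $\cA$ be an antichain of sets of size less than $j$. The $(j-1)$-sets above any one member form a connected family. So the components of $\nabla_{j-1}\cA$ partition $\cA$ into $j$-polymers, which we call its \emph{components}. Their shadows $\nabla_jP$ partition $\nabla_j\cA$.

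\begin{lemma}\label{lemWeights}
Let $m$ be sufficiently large and $\eta=2^{-m/3}$.
\begin{enumerate}
\item If $0\le j\le m/2$ and $W\subseteq L_j$, then at most $2^{(1+\eta)|W|}$ antichains $\cA$ of sets of size at most $j$ satisfy $\nabla_j\cA\subseteq W$.
\item If $j\ge1$ and $v\in L_j$, then $\sum_Pw(P)^{1-1/m^2}\le2^{-0.49m}$, where $P$ ranges over the admissible $j$-polymers with $v\in\nabla_jP$. Those that are not simple contribute at most $2^{-1.4m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the inclusion graph between $X=L_{j-1}$ and $Y=L_j$. It has no $4$-cycle, and its degrees are $d=m-j+1\ge m/2$ and $j\le d+1$. We first check~\eqref{eqExpand} when $g$ is the shadow size of an admissible polymer.

If $j\le m/2$, then $j\le d-1$, and~\eqref{eqExpand} follows from $d|S|\le(d-1)|F|+e(S,Y\setminus F)$.

Otherwise $m=2d$, $j=d+1$ and $|S|\le|X|/4$. The adjacency graph on $X$ is the Johnson graph, whose two largest eigenvalues are $d^2$ and $d^2-2d$; see~\cite{GM}. So at least $3d|S|/2$ of its edges leave $S$. The number of these edges is
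\[
\sum_{y\in Y}d_S(y)\bigl(d+1-d_S(y)\bigr)\le(d+1)\bigl(e(F,X\setminus S)+e(S,Y\setminus F)\bigr).
\]
Hence $e(F,X\setminus S)+e(S,Y\setminus F)\ge4|S|/3$. Together with
\[
d|S|=(d+1)|F|-e(F,X\setminus S)+e(S,Y\setminus F),
\]
this gives $(d+4/3)|S|\le(d+1)|F|+2e(S,Y\setminus F)$, which implies~\eqref{eqExpand}.

We now use induction on $j$. Part (1) is trivial for $j=0$. Assume it for $j-1$, and count the polymers in (2) with $|\nabla_jP|=g$. The set $A=\nabla_{j-1}P$ is $2$-linked and $N(A)=\nabla_jP$. By~\eqref{eqExpand}, $|A|\le g$.

Suppose $g<d^4$. Any $s$ vertices of a hypercube span at most $\frac s2\log_2s$ edges, so $d|A|\le g\log_2(2g)$ and $|A|=O(gm^{-1}\log m)$. There are $m^{O(r)}$ choices for $A$ of size $r$, and by (1) each comes from at most $4^r$ polymers. So there are at most $2^{g/200}$ polymers.

Suppose $g\ge d^4$. Apply Lemma~\ref{lemContainer} for each $a\le g$, and apply (1) inside each container. The containers have size at most $g$, so there are at most
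\[
g\,2^{\eta g}\,2^{g-gd^{-3/2}}\le2^{g-2g/m^2}
\]
polymers.

We always have $g\ge d$. If $P$ is not simple, then $|A|\ge3$ and so $g\ge3d-3$. The two sums in (2) are therefore at most
\[
\sum_{g\ge g_0}2^{-0.99g}+\sum_{g\ge d^4}2^{-g/m^2},
\]
with $g_0=d$ and $g_0=3d-3$ respectively. This proves (2) for $j$.

Finally, let $j\le m/2$. An antichain in (1) consists of some $j$-polymers with disjoint shadows in $W$, together with a subset of the rest of $W$. So the number of these antichains is at most
\[
2^{|W|}\prod_{P:\,\nabla_jP\subseteq W}(1+w(P))\le2^{|W|}\exp\left(2^{-0.49m}|W|\right)\le2^{(1+\eta)|W|}.\qedhere
\]
\end{proof}

Take $m=n$ and $j=k$. Decomposing into components, we obtain
\begin{equation}\label{eqGlobal}
\sum_{\cA}2^{-(1-1/n^2)|\nabla_k\cA|}\le K:=\exp\left(2^{0.51n}\right),
\end{equation}
where $\cA$ ranges over the antichains of subsets of $[n]$ of size less than $k$.

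\subsection{Flat systems}

A \emph{split} is a partition of $[n]$ into two non-empty \emph{sides}. Two splits \emph{cross} if no side of one is contained in a side of the other. A \emph{crossing family} is a family of pairwise crossing splits. The flat Dynkin systems are exactly the families consisting of $\emptyset$, $[n]$ and the sides of a crossing family. Two distinct sets of size at most $n/2$ define crossing splits exactly when they intersect and are incomparable.

\begin{lemma}\label{lemHM}
The number of crossing families on $[n]$ is $h(n)$.
\end{lemma}

\begin{proof}
Let $\cA$ be an intersecting antichain of non-empty sets of size less than $n/2$. Let $r(\cA)$ count the splits into two equal sides neither of which contains a member of $\cA$. There are $2^{r(\cA)}$ crossing families whose sides of size less than $n/2$ form $\cA$.

A maximal intersecting family is an up-closed family containing exactly one set from each complementary pair. Prescribe its minimal members of size less than $n/2$ to be $\cA$. This determines the family except on the same $r(\cA)$ splits, where either side may be chosen. So both numbers equal $\sum_\cA2^{r(\cA)}$.
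\end{proof}

If $n=2k$, then $\nabla_k\cA$ is intersecting, so $r(\cA)=M/2-|\nabla_k\cA|$. From~\eqref{eqGlobal} and the construction in the introduction we get
\begin{equation}\label{eqCrude}
h(2k)\le2^{\frac12\binom{2k}k}\exp\left(2^{1.02k}\right),\qquad h(2k+1)\ge2^{\binom{2k}{k-1}}.
\end{equation}

From now on $\Phi$ is a uniformly random crossing family on $[n]$, and $\cA(\Phi)$ is the antichain of its sides of size less than $k$. A split is \emph{central} if it has a side of size $k$.

\begin{lemma}\label{lemPeierls}
For large $n$ and every $s\ge0$,
\begin{equation}\label{eqTail}
\Pr\bigl[|\nabla_k\cA(\Phi)|\ge s\bigr]\le K2^{-s/n^2},
\end{equation}
and there are at most $K2^s$ possible values of $\cA(\Phi)$ with $|\nabla_k\cA(\Phi)|\le s$. Whp all components of $\cA(\Phi)$ are simple.
\end{lemma}

\begin{proof}
Fix $P$, and suppose that $P$ is a union of components of $\cA(\Phi)$. Delete the splits given by $P$, and insert the splits given by any subfamily of $\nabla_kP$.

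The new splits are distinct and cross one another, because $\nabla_kP$ is intersecting. A set $Y\in\nabla_kP$ lies in no side of a remaining split, because it contains a member of $P$. It does not properly contain such a side either, because different components have disjoint shadows. So the result is a crossing family. Given $P$, it determines both $\Phi$ and the subfamily. Hence
\[
\Pr[P\text{ is a union of components of }\cA(\Phi)]\le2^{-|\nabla_kP|}.
\]
The first two assertions now follow from~\eqref{eqGlobal}. By Lemma~\ref{lemWeights}, the expected number of components that are not simple is at most $2^n2^{-1.4n}$.
\end{proof}

A crossing family \emph{avoids} $U\subseteq L_k$ if no member of $U$ is contained in a side of one of its central splits.

\begin{lemma}\label{lemAvoid}
Let $n$ be large, and let $U\subseteq L_k$ be intersecting with $|U|\ge2^{0.52n}$. Then
\[
\Pr[\Phi\text{ avoids }U]\le2^{-|U|/(3n^2)}.
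\]
\end{lemma}

\begin{proof}
Suppose that $\Phi$ avoids $U$. Its central splits, together with the splits given by any subfamily of $U$, form a crossing family. Both parts can be recovered from that family. So there are at most $2^{-|U|}h(n)$ possibilities for the set of central splits of $\Phi$.

These splits and $\cA(\Phi)$ determine $\Phi$. By Lemma~\ref{lemPeierls} with $s=|U|/2$, the probability is at most
\[
K2^{-|U|/(2n^2)}+K2^{|U|/2}2^{-|U|}\le2^{-|U|/(3n^2)}.\qedhere
\]
\end{proof}

\section{Typical structure via the polymer estimates}\label{secStructure}

\subsection{Non-flat systems}

An \emph{atom} of a Dynkin system $\cD$ is a minimal non-empty member. If $Z\subseteq B$ are members, then so is $B\setminus Z=(B^c\cup Z)^c$. Thus every member is a disjoint union of atoms.

\begin{proof}[Proof of Theorem~\ref{thmFlat}]
By Lemma~\ref{lemHM}, there are $D(n)-h(n)$ non-flat systems. For the upper bound we divide them into three classes.

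\smallskip
\emph{Case 1: every non-empty member of $\cD$ has size greater than $n/20$.}
Let $\Psi$ be the family of splits both of whose sides are atoms of $\cD$. It is a crossing family. Let $\cZ$ consist of the non-empty members of size at most $0.475n$ that are not sides of $\Psi$.

Consider a partition of $[n]$ into three non-empty members. No part is a side of $\Psi$, and the two smallest parts have size at most $(n-n/20)/2$. So these two parts lie in $\cZ$. Every member other than $\emptyset$, $[n]$ and the sides of $\Psi$ is a union of parts of such a partition. Hence $\cZ$ and $\Psi$ generate $\cD$. Moreover, $\Psi$ avoids $\nabla_k\cZ$, since its sides are atoms that do not belong to $\cZ$.

As $\cD$ is not flat, $\cZ$ contains a set of size at most $n/3$, so $|\nabla_k\cZ|\ge b_n$. Some level $L_j$ with $j\le0.475n$ contains at least $|\cZ|/n$ members of $\cZ$, so double counting gives
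\[
|\nabla_k\cZ|\ge\frac{|L_k|}{|L_j|}\cdot\frac{|\cZ|}n\ge2^{0.001n}|\cZ|.
\]
Some point lies in at least a third of the sets of $\nabla_k\cZ$. Apply Lemma~\ref{lemAvoid} to these sets and sum over $\cZ$ according to its size $z$. The number of systems in this case is at most
\[
h(n)\sum_{z\ge1}2^{nz}\,2^{-(b_n+2^{0.001n}z)/(18n^2)}\le h(n)\,2^{-b_n/(18n^2)}.
\]

\smallskip
\emph{Case 2: a smallest non-empty member $Z$ has $|Z|\le n/20$, and either $n$ is even or $|Z|\ge2$.}
Let $\cS$ be the family of members of size at most $n/3$. There are at most $2^{2^{0.92n}}$ choices for $\cS$, and we choose $Z$ as a function of $\cS$.

List the atoms with size in $(n/3,n/2]$ in order of increasing size. Select an atom if it does not belong to the Dynkin system generated by $\cS$ and the atoms selected before it. Then $\cS$ and the selected atoms generate all members of size at most $n/2$, and hence all of $\cD$.

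If two selected atoms $B,B'$ were disjoint, then $(B\cup B')^c$ would lie in $\cS$, and the later of the two would not have been selected. So the selected atoms form an intersecting antichain, and their splits form a crossing family $\Psi$.

We claim that $\Psi$ avoids $U=\nabla_k\{Z\}$. Let $B$ be a selected atom of size $k$. Then $Z\not\subseteq B$, as $B$ is an atom. If $Z\subseteq B^c$, then $B^c\setminus Z$ is a member of size $n-k-|Z|<k$. It is a disjoint union of smaller atoms, so it was generated before $B$ was considered. The same then holds for $B$, a contradiction. This proves the claim.

The family $U$ is intersecting and $|U|=\binom{n-|Z|}{n-k}\ge2^{0.94n}$. By Lemma~\ref{lemAvoid}, this case contains at most $h(n)2^{-2^{0.93n}}$ systems.

\smallskip
\emph{Case 3: $n$ is odd and $\cD$ contains a singleton $\{z\}$.}
The members avoiding $z$ form a Dynkin system on $n-1$ points, and they determine $\cD$. Cases 1 and 2 show that $D(n-1)\le2h(n-1)$. So by~\eqref{eqCrude} there are at most $2nh(n-1)\le h(n)2^{-2^{0.93n}}$ such systems.

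\smallskip
Adding the three cases gives the upper bound.

For the lower bound, partition $[n]$ into sets $Z_1,Z_2,Z_3$ whose sizes differ by at most one. By Lemma~\ref{lemPeierls}, at least $h(n)/2$ crossing families have all sides of size between $k-1$ and $k+2$. From each of these, delete the splits with a side containing some $Z_i$. Only $O(b_n)$ sets of these sizes contain some $Z_i$, so we obtain at least $h(n)2^{-O(b_n)}$ different families.

Every remaining split crosses each $\{Z_i,Z_i^c\}$. The remaining sides and the eight unions of $Z_1,Z_2,Z_3$ therefore form a non-flat Dynkin system, and different families give different systems.
\end{proof}

\subsection{The distinguished point for odd $n$}

In this subsection $n=2k+1$ and $d=k+1$. The \emph{odd graph} has vertex set $L_k$ and joins disjoint sets. It is $d$-regular, and its bipartite double cover is the inclusion graph between $L_k$ and $L_{k+1}$. Its eigenvalues are $(-1)^i(k+1-i)$ for $0\le i\le k$, and the eigenspaces for $i=0,1$ span the affine functions~\cite{GM}. The \emph{star} at $x$ is the family of $k$-sets containing $x$. It has size
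\[
\mu=\binom{2k}{k-1}=\frac{kM}n=\frac M2-\frac M{2n}.
\]
We use the following case of the Friedgut--Kalai--Naor theorem for slices.

\begin{theorem}[Filmus~\cite{Fi}]\label{thmFKN}
Suppose that the indicator of $S\subseteq L_k$ has mean squared distance at most $\varepsilon$ from an affine function. Then $S$ differs in $O(\varepsilon M)$ sets from $\emptyset$, $L_k$, a star, or the complement of a star.
\end{theorem}

\begin{lemma}\label{lemNbr}
A graph on $s$ vertices has at most $2^{s-r/8}$ independent sets $I$ with $|N(I)|\ge r$.
\end{lemma}

\begin{proof}
Take a maximal matching. If it has at least $r/3$ edges, then there are at most $2^s(3/4)^{r/3}\le2^{s-r/8}$ independent sets. Otherwise its vertex set $V$ meets every edge and has size less than $2r/3$. Then $I\cap V$ has more than $r/3$ neighbours outside $V$, so each choice of $I\cap V$ has at most $2^{s-|V|-r/3}$ extensions.
\end{proof}

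\begin{lemma}\label{lemStar}
Whp there is a point $x$ such that only $o(M)$ members of the star at $x$ are disjoint from some side of $\Phi$ of size at most $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemPeierls} we may assume that $|\nabla_k\cA(\Phi)|\le2^{0.52n}$. This leaves at most $2^{2^{0.53n}}$ choices for $\cA(\Phi)$, and at most $d2^{0.52n}$ sets of size $k$ are disjoint from one of its members.

The sides of size $k$ form an independent set $I$ of the odd graph. Since $h(n)\ge2^\mu$, it suffices to prove the following: for all but $2^{\mu-Md^{-1.05}}$ independent sets $I$, some star contains only $o(M)$ members of $G=N(I)$.

Put $g=|G|$ and $a=|[I]|$. Regularity gives $|I|\le a\le g$. A vertex of $G$ has a neighbour in $I$, and $I\cap G=\emptyset$, so $[I]\cap G=\emptyset$. Thus $a\le(M-t)/2$, where $t=g-a$.

Only $2^{o(M)}$ sets $I$ have $g<M/d$. For the others, fix one of the at most $M^2$ values of $(a,g)$ and apply Lemma~\ref{lemApprox} in the double cover. For a pair $(S,F)$, put
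\[
S'=S\setminus F\supseteq I,\qquad u=M-|S'|-|F|.
\]
By~\eqref{eqApprox} we have $d|S'|\le d|F|+8\tau\sqrt d$, and so
\begin{equation}\label{eqSprime}
|S'|\le(M-u)/2+4\tau/\sqrt d .
\end{equation}

Suppose first that $t\ge Md^{-3/4}$, so that $\tau\le2t$. If $|F|>g-\gamma t$, the pair accounts for at most $2^{t/4+a}\le2^{M/2-t/4}$ sets $I$. Otherwise $|G\cap S'|\ge\gamma t-u$. Then~\eqref{eqSprime} and Lemma~\ref{lemNbr}, applied to the graph induced on $S'$, bound the number of sets $I$ by
\[
2^{M/2-\gamma t/8+O(t/\sqrt d)}.
\]
There are at most $2^{2td^{-1/3}}$ pairs. So this range of $t$ contributes at most $2^{M/2-Md^{-4/5}}\le2^{\mu-M/d}$ sets in total.

Now suppose that $t<Md^{-3/4}$. There are $2^{O(Md^{-13/12})}$ pairs, so we may discard those with $|S'|<\mu-2Md^{-1.05}$. For any other pair, put $\alpha=|S'|/M$. Then $n\alpha-k\ge-o(1)$, and $\alpha=1/2+o(1)$ by~\eqref{eqSprime}. By~\eqref{eqApprox}, the number $e(S')$ of edges inside $S'$ is $O(\tau\sqrt d)=o(M)$.

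Let $\varepsilon$ be the mean squared distance of the indicator of $S'$ from the affine functions. The eigenvalues with $i\ge2$ are at least $-(k-2)$, so
\[
\frac{2e(S')}M\ge(k+1)\alpha^2-k(\alpha-\alpha^2-\varepsilon)-(k-2)\varepsilon=\alpha(n\alpha-k)+2\varepsilon .
\]
Thus $\varepsilon=o(1)$. By Theorem~\ref{thmFKN}, $S'$ is within $o(M)$ of a star or of the complement of a star. The complement of a star induces a perfect matching, so the second alternative contradicts $e(S')=o(M)$. Finally, $|G\cap S'|\le|G\setminus F|\le6\tau=o(M)$, as required.
\end{proof}

For a point $x$, let $\Phi_x$ be the family of sides of $\Phi$ that avoid $x$. The map $\Phi\mapsto\Phi_x$ is a bijection from crossing families to intersecting antichains of non-empty subsets of the $2k$-set $[n]\setminus\{x\}$. Call $\Phi$ \emph{centred at $x$} if all members of $\Phi_x$ have size $k$, $k+1$ or $k+2$, and those of sizes $k$ and $k+2$ form components of at most two sets under adjacency.

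\begin{lemma}\label{lemCentre}
Whp $\Phi$ is centred at exactly one point.
\end{lemma}

\begin{proof}
Fix $x$ and work on the ground set $[n]\setminus\{x\}$. The members of $\Phi_x$ of size at most $k$ decompose into $(k+1)$-polymers. Replacing one such component $P$ by any subfamily of $\nabla_{k+1}P$ gives another intersecting antichain. So, as in Lemma~\ref{lemPeierls}, a given $P$ is a component with probability at most $w(P)$. By Lemma~\ref{lemWeights} with $m=2k$ and a union bound, whp every admissible component is simple, for every $x$.

For the point $x$ given by Lemma~\ref{lemStar}, taking complements in $[n]$ shows that the shadows of these components have total size $o(M)$. So they are all admissible, and hence simple. The members of $\Phi_x$ of size at least $k+2$ are complements of members of $\cA(\Phi)$. Whp they have the required form by Lemma~\ref{lemPeierls}. Thus whp $\Phi$ is centred at some point.

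If $\Phi$ is centred at $x$, then each $(k+1)$-subset of $[n]\setminus\{x\}$ is comparable to at most two members of $\Phi_x$ of size $k$, and at most two of size $k+2$. So $\Phi_x$ has $O(M/n)$ members of these sizes. If $\Phi$ is centred at two points, then all but $O(M/n)$ of its smaller sides are $k$-sets containing both. There are only $2^{(1/4+o(1))M}=o(h(n))$ such families.
\end{proof}

\section{Computation of the asymptotics}\label{secCompute}

We now define a polymer model on a ground set of size $2k$. If $n$ is even, the \emph{defects} are the $(k-1)$-sets and the \emph{base level} is $L_k$. If $n$ is odd, the defects are the $k$-sets and the $(k+2)$-sets, and the base level is $L_{k+1}$.

A polymer is one defect or a pair of adjacent defects. Its \emph{shadow} consists of the sets in the base level comparable to one of its members, and its weight is $2^{-s}$, where $s$ is the size of the shadow. Two polymers are incompatible if their shadows meet, or if a member of one is disjoint from a member of the other. Let $\Xi$ be the partition function.

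\begin{lemma}\label{lemXi}
We have $h(2k)\sim2^{\frac12\binom{2k}k}\,\Xi$ and $h(2k+1)\sim(2k+1)\,2^{\binom{2k}{k-1}}\,\Xi$.
\end{lemma}

\begin{proof}
Let $n$ be even. Compatible sets of polymers correspond to the possible values $\cA$ of $\cA(\Phi)$ with all components simple. Each extends to $2^{M/2-|\nabla_k\cA|}$ crossing families. Now apply Lemma~\ref{lemPeierls}.

Let $n$ be odd. A $k$-set lies in a $(k+2)$-set exactly when their shadows meet. Among subsets of a $2k$-set of size at least $k$, only two complementary $k$-sets can be disjoint. So a family centred at $x$ is specified by a compatible set of polymers and an arbitrary subfamily of $L_{k+1}$ outside their shadows. There are $2^{\binom{2k}{k+1}}\Xi$ such families. Now apply Lemma~\ref{lemCentre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCount}]
By Theorem~\ref{thmFlat} and Lemma~\ref{lemXi}, it remains to find $\ln\Xi$ up to $o(1)$.

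Each polymer has weight at most $2^{1-k|P|}$ and is incompatible with $O(n^4)$ polymers. So Theorem~\ref{thmKP} applies with $\theta(P)=|P|\ln(2^k/n^5)$. There are $O(n^22^n)$ polymers. Hence the clusters with at least three defects, counted with multiplicity, contribute
\[
O\bigl(n^22^n(n^52^{-k})^3\bigr)=o(1).
\]

Write $w_u$ for the weight of a single defect $u$. The shadows of adjacent defects $u,v$ share exactly one set, so the pair has weight $2w_uw_v$. Therefore
\begin{equation}\label{eqSecond}
\ln\Xi=\sum_uw_u+\frac12\sum_{(u,v)}\sigma(u,v)\,w_uw_v+o(1).
\end{equation}
Here the second sum is over ordered pairs, and $\sigma(u,v)$ is $1$ if $u,v$ are adjacent, $-1$ if they are equal, disjoint or nested, and $0$ otherwise.

Let $n$ be even. There are $\binom{2k}{k-1}$ defects, each of weight $2^{-k-1}$. Each is adjacent to $k^2-1$ defects and disjoint from $\binom{k+1}2$. So~\eqref{eqSecond} gives
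\[
\ln\Xi=\binom{2k}{k-1}\left(\frac1{2^{k+1}}+\frac{k^2-2-\binom{k+1}2}{2^{2k+3}}\right)+o(1).
\]

Let $n$ be odd. There are $\binom{2k}k$ defects of size $k$. Each has weight $2^{-k}$, is adjacent to $k^2$ defects and is disjoint from one. There are $\binom{2k}{k-2}$ defects of size $k+2$. Each has weight $2^{-k-2}$, is adjacent to $k^2-4$ defects and contains $\binom{k+2}2$ defects of size $k$. So
\[
\ln\Xi=\binom{2k}k\left(\frac1{2^k}+\frac{k^2-2}{2^{2k+1}}\right)+\binom{2k}{k-2}\left(\frac1{2^{k+2}}+\frac{k^2-5}{2^{2k+5}}-\frac{\binom{k+2}2}{2^{2k+2}}\right)+o(1).
\]
Simplifying gives the two formulae.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTypical}]
By Theorem~\ref{thmFlat} we may replace the random Dynkin system by $\Phi$. The possible sizes are then given by Lemmas~\ref{lemPeierls} and~\ref{lemCentre}.

For even $n$, condition on all components of $\cA(\Phi)$ being simple. For odd $n$, condition on $\Phi$ being centred at a given point. By the proof of Lemma~\ref{lemXi}, each compatible set of polymers then occurs with probability proportional to the product of its weights. Deleting a polymer preserves compatibility, so a given $P$ occurs with probability at most $w(P)$. The expected number of defects is therefore $O(M2^{-k})=O(2^{n/2}/\sqrt n)$, and Markov's inequality completes the proof.
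\end{proof}

\begin{thebibliography}{99}
\bibitem{Ru} M. Rubey, What is the number of finite Dynkin systems?, MathOverflow question.
\end{thebibliography}

\end{document}
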